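\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\title{QWEP von Neumann Algebras and Three-Dimensional Sections of the Natural Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ando, Haagerup and Winsl\o w characterized the quotient weak expectation property (QWEP) by matrix approximation of all finite configurations in the natural cone. We show that there is an absolute constant $n_0$ such that, for a von Neumann algebra $M$ with separable predual, the following are equivalent: (1) $M$ has QWEP. (2) Any $n_0$ vectors in the natural cone of a matrix algebra over $M$ which span a space of dimension at most three can be approximated, in their inner products, by positive matrices. (3) For every convex polygon $\Omega$ with at most $n_0$ sides, the supremum of $\ip{TJTJ\xi}{\xi}$, over operators $T$ with numerical range in $\Omega$ and positive unit vectors $\xi$, is the same for matrices over $M$ as for scalar matrices. The dimension three is optimal. In particular, some finite configuration in $\R^3$ is realized by positive elements of a II$_1$ factor and cannot be approximated by positive matrices.
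\end{abstract}

\section{Introduction}
A C$^*$-algebra has QWEP if it is a quotient of a C$^*$-algebra with the weak expectation property. Kirchberg \cite{Kirchberg} proved that a II$_1$ factor with separable predual has QWEP exactly when it embeds into $R^\omega$, and that this is decided by the second moments of its unitaries. Ando, Haagerup and Winsl\o w \cite[Theorem 1.1]{AHW} treated arbitrary von Neumann algebras $M$ with separable predual. They showed that QWEP is equivalent to approximability by injective factors in the Effros--Mar\'echal topology, to embeddability with expectation into the Ocneanu ultrapower $R_\infty^\omega$, and to the following condition on the natural cone $\mathcal P_M^\natural$:
\begin{itemize}
\item[$(*)$] For all $n\in\mathbb N$ and $\xi_1,\dots,\xi_n\in\mathcal P_M^\natural$, the Gram matrix $(\ip{\xi_i}{\xi_j})_{i,j}$ is a limit of matrices $(\tr_k(a_ia_j))_{i,j}$ with $k\in\mathbb N$ and $a_i\in M_k(\C)_+$.
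\end{itemize}
The matrices $(\tr_k(a_ia_j))_{i,j}$ form the completely positive semidefinite cone studied in \cite{LP,BLP}.

By the negative solution of Connes' embedding problem \cite{JNVWY}, condition $(*)$ can fail. One may therefore ask how small a configuration suffices to detect the failure. Frenkel and Weiner \cite{FW} observed that vectors with nonnegative inner products are realized by diagonal positive matrices if they lie in a plane, or if there are at most four of them. In the other direction, Gao, Yu and Zhi \cite[Theorem 4.1]{GYZ} recently proved that, for a finite algebra $M$, a failure of matrix approximation is always witnessed by eight projections $p_i$ in some $M_k(M)$. In terms of the cone, these give sixteen vectors $p_i,1-p_i$ spanning a space of dimension at most nine.

We determine the least possible dimension. It is three, and the number of vectors can be kept bounded at the same time. Three-dimensional configurations correspond to single operators with prescribed numerical range. For a convex polygon $\Omega\subset\C$ (compact, with nonempty interior), put
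\[
w_M(\Omega):=\sup\ip{TJTJ\xi}{\xi},
\]
where $k\in\mathbb N$, $T\in M_k(M)$ has numerical range in $\Omega$, $\xi\in\mathcal P^\natural_{M_k(M)}$ is a unit vector, and $J$ is the modular conjugation.

\begin{theorem}\label{main}
There is $n_0\in\mathbb N$ such that, for every von Neumann algebra $M$ with separable predual, the following are equivalent.
\begin{itemize}
\item[\rm(1)] $M$ has {\rm QWEP}.
\item[\rm(2)] Whenever $l\in\mathbb N$, $\e>0$, and $\xi_1,\dots,\xi_{n_0}\in\mathcal P^\natural_{M_l(M)}$ span a space of dimension at most three, there are $k\in\mathbb N$ and $a_1,\dots,a_{n_0}\in M_k(\C)_+$ with
\[
|\ip{\xi_i}{\xi_j}-\tr_k(a_ia_j)|<\e\qquad(1\le i,j\le n_0).
\]
\item[\rm(3)] $w_M(\Omega)=w_\C(\Omega)$ for every convex polygon $\Omega$ with at most $n_0$ sides.
\end{itemize}
If $M$ is properly infinite or a McDuff factor, then $l=1$ suffices in {\rm(2)}. The dimension three cannot be lowered, even if the number of vectors is unrestricted.
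\end{theorem}

The proof applies with any von Neumann algebra in place of $\C$. Let $\G_n(M)$ be the closure of the set of Gram matrices of $n$-tuples in $\mathcal P^\natural_{M_k(M)}$, $k\in\mathbb N$. Taking direct sums shows that it is a convex cone.

\begin{theorem}\label{compare}
Let $M$ and $M_0$ be von Neumann algebras, with $M$ $\sigma$-finite. With the same $n_0$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\G_n(M)\subset\G_n(M_0)$ for all $n$.
\item[\rm(b)] For every $k$, each Gram matrix of rank at most three of $n_0$ vectors in $\mathcal P^\natural_{M_k(M)}$ belongs to $\G_{n_0}(M_0)$.
\item[\rm(c)] $w_M(\Omega)\le w_{M_0}(\Omega)$ for every convex polygon $\Omega$ with at most $n_0$ sides.
\end{itemize}
\end{theorem}

We do not determine the least $n_0$. It is at least five, and the value given by the proof is large. We also do not know whether the matrix amplification, which occurs in \cite{GYZ} as well, can be dropped for a general II$_1$ factor.

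The proof transforms one quadratic optimization problem into another while preserving a gap between two values. In \S2 we set up these problems. In \S3 we express the problem for a polygon through operator-valued measures and the Hardy space. This gives polygons whose maximizers are unique up to multiplicity, and it shows that perturbations of a polygon reproduce certain problems in many variables. In \S4 we use these two facts to reduce every strictly convex problem to a polygon. In \S5 we bound the size of the initial problem and prove the theorems.

\section{Preliminaries}
\subsection{The Natural Cone}
We identify the standard form of a von Neumann algebra $N$ with Haagerup's space $L^2(N)$; see \cite[\S1]{HJX}. Thus $J\xi=\xi^*$, $\mathcal P_N^\natural=L^2(N)_+$ and $\ip\xi\eta=\tr(\eta^*\xi)$. We call $z\in L^2(N)_+$ {\it faithful} if its support is $1$. For $a,b\in N_{\rm sa}$ put
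\[
\ip ab_z:=\tr(zazb)=\ip{z^{1/2}az^{1/2}}{z^{1/2}bz^{1/2}},\qquad\|a\|_z:=\ip aa_z^{1/2}.
\]
We use the following standard facts.
\begin{itemize}
\item[(P1)] If $a,b\ge0$, then $\ip ab_z=\|a^{1/2}zb^{1/2}\|^2\ge0$. Hence $\pm a\le b$ implies $\|a\|_z\le\|b\|_z$.
\item[(P2)] If $z$ has support $e$, then $a\mapsto z^{1/2}az^{1/2}$ is an order isomorphism of $(eNe)_{\rm sa}$ onto $\{\xi;\ \pm\xi\le Cz\text{ for some }C\}$ (Araki; see \cite[Lemma 4.8]{AHW}).
\item[(P3)] The natural cone of a corner of $N$, or of the range of a normal faithful conditional expectation on $N$, embeds isometrically in $\mathcal P_N^\natural$.
\item[(P4)] The ultraproduct of natural cones, along a free ultrafilter $\omega$ on $\mathbb N$, is the natural cone of the Groh--Raynaud ultraproduct \cite[Theorem 3.18]{AH}.
\end{itemize}

\subsection{Tests}
Fix $M$ and $M_0$. Let $\CC$ be the class of von Neumann algebras $N$ such that, for all $n$, the Gram matrices of $n$-tuples in $\mathcal P_N^\natural$ belong to $\G_n(M_0)$. It contains every $M_k(M_0)$. By (P3) and (P4), it is closed under corners and Groh--Raynaud ultraproducts.

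\begin{definition}
A {\it test} $(K,q)$ of {\it size} $r$ consists of a nonempty compact polytope $K=\{\ell_1\ge0,\dots,\ell_r\ge0\}$ in a finite-dimensional real vector space $U$, with each $\ell_i$ affine, and a real polynomial $q$ on $U$ of degree at most two.

An {\it $N$-point} is a pair $(a,z)$, where $a\in U\otimes N_{\rm sa}$ satisfies $\ell_i(a)\ge0$ for all $i$, and $z\in L^2(N)_+$ is a unit vector. Its {\it value} $q(a,z)$ is linear in $q$ and is determined by
\[
(\ell\ell')(a,z)=\ip{\ell(a)}{\ell'(a)}_z\qquad(\ell,\ell'\text{ affine}).
\]
A {\it $\CC$-point} is an $N$-point with $N\in\CC$. Let $\val_\CC(K,q)$ be the supremum of the values at $\CC$-points, and let $\val_M(K,q)$ be the supremum at $M_k(M)$-points, $k\in\mathbb N$. The test is {\it separating} if some $M_k(M)$-point, called a {\it witness}, has value greater than $\val_\CC(K,q)$.
\end{definition}

Note that $\dim U\le r$. Compression to the support of $z$ changes no value, so we may always take $z$ faithful in a $\CC$-point. Writing $T$ in terms of its real and imaginary parts gives
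\begin{equation}\label{wval}
w_M(\Omega)=\val_M(\Omega,x^2+y^2).
\end{equation}

\begin{lemma}\label{compact}
Let $(K,q)$ be a test and $N_\nu\in\CC$ $(\nu\in\mathbb N)$. Let $\rho_\nu$ be a bounded sequence of linear maps from the affine functions on $U$ into $L^2(N_\nu)_{\rm sa}$. Suppose that $\rho_\nu(1)\ge0$, $\|\rho_\nu(1)\|\to1$, and the distance from each $\rho_\nu(\ell_i)$ to $L^2(N_\nu)_+$ tends to zero. Then there is a $\CC$-point $(a,z)$ such that
\[
\ip{\ell(a)}{\ell'(a)}_z=\lim_{\nu\to\omega}\ip{\rho_\nu(\ell)}{\rho_\nu(\ell')}\qquad(\ell,\ell'\text{ affine}).
\]
\end{lemma}
\begin{proof}
By (P4), $\rho=(\rho_\nu)_\omega$ is positive on $1,\ell_1,\dots,\ell_r$. By Farkas' lemma it is positive on every affine function which is nonnegative on $K$. Put $z=\rho(1)$. Since $K$ is compact, every $\pm\rho(\ell)$ is dominated by a multiple of $z$. Now apply (P2).
\end{proof}

\begin{lemma}[Perturbation]\label{perturb}
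If $v>\val_\CC(K,q)$, then $\val_\CC(K',q')\le v$ for every test $(K',q')$ whose coefficients are sufficiently close to those of $(K,q)$.

In particular, a separating test remains separating if we first relax all its inequalities by a small $\eta>0$ and then change the coefficients by sufficiently small amounts. A given witness remains a witness, and it satisfies the new inequalities with margin $\eta/2$.
\end{lemma}
\begin{proof}
Suppose that the coefficients of $(K_\nu,q_\nu)$ converge to those of $(K,q)$. The $K_\nu$ are eventually contained in one bounded set, since otherwise $K$ would contain a ray. Given $\CC$-points $(a_\nu,z_\nu)$ of $K_\nu$, apply Lemma \ref{compact} to $\rho_\nu(\ell)=z_\nu^{1/2}\ell(a_\nu)z_\nu^{1/2}$. This proves the first assertion. The second follows because the operators in a witness are bounded.
\end{proof}

\begin{lemma}[Penalties]\label{penalty}
Let $(K,q_j)$, $j=1,2,3$, be tests. Suppose that at every $\CC$-point the first nonzero value among $q_1,q_2,q_3$, if there is one, is negative. Suppose also that $q_1=q_2=0<q_3$ at some $M_k(M)$-point. Then there is $\Lambda_2>0$ such that $(K,\Lambda_1q_1+\Lambda_2q_2+q_3)$ is separating for all sufficiently large $\Lambda_1$.
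\end{lemma}
\begin{proof}
Let $3\eta$ be the value of $q_3$ at the given point. By Lemma \ref{compact}, the triples of values at $\CC$-points form a compact set. On its closed subset $\{q_1=0,\ q_3\ge\eta\}$ we have $q_2<0$. So, for large $\Lambda_2$, we have $\Lambda_2q_2+q_3\le\eta$ on $\{q_1=0\}$. Then $q_1<0$ on the closed subset $\{\Lambda_2q_2+q_3\ge2\eta\}$. Hence $\Lambda_1q_1+\Lambda_2q_2+q_3\le2\eta$ at all $\CC$-points when $\Lambda_1$ is large.
\end{proof}

\section{Polygons and the Hardy Space}
\subsection{Operator-Valued Measures}
Let $H^2$ be the real Hardy space of power series with square-summable real coefficients. Its inner product is denoted by $(\cdot|\cdot)$ and its reproducing kernel by $k_x(t)=(1-xt)^{-1}$. Put $I=[-\frac14,\frac14]$. The {\it transform} of an $N_+$-valued measure $E$ on $I$ is
\[
f(t)=\int_Ik_x(t)\,dE(x)=\sum_{n\ge0}f_nt^n,\qquad f_n=\int_Ix^n\,dE(x).
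\]
For any power series $g=\sum g_nt^n$ with coefficients in $N_{\rm sa}$, we write $\|g\|_z^2=\sum_n\|g_n\|_z^2$.

Let $\Sigma\subset[-2,2]$ be a finite set containing $0$, and let $\gamma\colon\Sigma\to(0,\infty)$. We call $E$ {\it $\gamma$-admissible} if $f(t)\le\gamma(t)$ for $t\in\Sigma$. The corresponding polygon is
\[
\Omega_\gamma=\{(s,y)\in I\times\R;\ 0\le y\le\gamma(t)(1-ts)\ \ (t\in\Sigma)\}.
\]
It has at most $|\Sigma|+3$ sides.

\begin{lemma}\label{dictionary}
{\rm(1)} Let $S,A\in N_{\rm sa}$ satisfy the inequalities of $\Omega_\gamma$, and let $\zeta\in L^2(N)_+$. Put $b=A^{1/2}$, $z=b\zeta b$ and $E(\cdot)=b1_{(\cdot)}(S)b$. Then $E$ is $\gamma$-admissible, $\|z\|=\|A\|_\zeta$, and
\[
\|z\|^4\le\bigl(\|\zeta\|^2-\|S\|_\zeta^2\bigr)\|f\|_z^2.
\]
If equality holds, then $\zeta-S\zeta S$ and $bzb$ are proportional.

{\rm(2)} Let $E$ be a finitely supported $\gamma$-admissible measure with values in $N$. If $\|f\|_z^2>c>0$ for a unit vector $z\in L^2(N)_+$, then $\val_N(\Omega_\gamma,cs^2+y^2)>c$.
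\end{lemma}
\begin{proof}
The operator $\Gamma\eta=\eta-S\eta S$ on $L^2$ is positive and invertible, and $\Gamma^{-1}\eta=\sum_nS^n\eta S^n$. Also, $bb^*\le\gamma(t)(1-tS)$ is equivalent to $b^*(1-tS)^{-1}b\le\gamma(t)$.

(1) The last equivalence gives admissibility. We have $\|z\|^2=\tr(\zeta A\zeta A)$ and
\[
\ip{bzb}\zeta=\|z\|^2,\qquad\ip{\Gamma\zeta}\zeta=\|\zeta\|^2-\|S\|_\zeta^2,\qquad\ip{\Gamma^{-1}(bzb)}{bzb}=\|f\|_z^2.
\]
Apply the Cauchy--Schwarz inequality to $\Gamma^{1/2}\zeta$ and $\Gamma^{-1/2}(bzb)$.

(2) Let $E$ have masses $E_1,\dots,E_k$ at $s_1,\dots,s_k$. Let $S={\rm diag}(s_i)$, let $b$ be the column $(E_i^{1/2})_i$, and put $A=bb^*$ and $\zeta=\Gamma^{-1}(bzb^*)\ge0$. Then $S,A\in M_k(N)$ satisfy the inequalities of $\Omega_\gamma$, and
\[
\ip{\Gamma\zeta}\zeta=\|f\|_z^2=\ip z{b^*\zeta b}\le\|A\|_\zeta.
\]
Thus $\|A\|_\zeta^2\ge\|f\|_z^4>c(\|\zeta\|^2-\|S\|_\zeta^2)$. Now normalize $\zeta$.
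\end{proof}

For each $m\ge2$ we fix distinct points $x_0,\dots,x_m$ in the interior of $I$. Choose $\theta>0$ so that
\[
f^\circ=\theta(k_{x_1}+\dots+k_{x_m})
\]
has norm one in $H^2$. Let $B(t)=\prod_{j=1}^m(t-x_j)/(1-x_jt)$, and let $\pi$ be the projection onto $\mathcal K=H^2\ominus B^2H^2$. The space $\mathcal K$ has the basis $k_{x_j},\partial k_{x_j}$ $(1\le j\le m)$, where $\partial$ is the derivative in the subscript. It consists of the functions $P(t)/\prod_{j=1}^m(1-x_jt)^2$ with $\deg P<2m$, and
\begin{equation}\label{kernel}
(1-\pi)k_x=B(x)^2B^2k_x.
\end{equation}
Let $V$ be the space of those $g\in\mathcal K$ which vanish at $x_0,\dots,x_m$. Thus
\[
V=\{\beta P;\ \deg P\le m-2\},\qquad\beta(t)=\frac{\prod_{j=0}^m(t-x_j)}{\prod_{j=1}^m(1-x_jt)^2}.
\]
For a measure $E$ with transform $f$, we write throughout this section
\[
h=f-f^\circ,\qquad D=-(h|f^\circ)=-\theta\sum_{j=1}^mh(x_j).
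\]
Then $D=1-\theta\sum_{j=1}^mf(x_j)\le1$, and
\begin{equation}\label{expand}
\|f\|_z^2=\|z\|^2-2\ip D1_z+\|h\|_z^2.
\end{equation}

We need a second formula for $D$. Let $\nu$ be a probability measure on $I$ with $\int B^2d\nu>0$. The map $(\mu_j,t_j)_{j=1}^m\mapsto\pi\sum_j\mu_jk_{t_j}$ has invertible differential at $(\theta,x_j)_j$. So, for small $\e>0$, there is a positive measure $\mu$ on $I$ with
\begin{equation}\label{quadrature}
\mu=\e\nu+\sum_{j=1}^m\mu_j\delta_{t_j},\qquad(\mu_j,t_j)=(\theta,x_j)+O(\e),\qquad\pi\int k_t\,d\mu(t)=f^\circ.
\end{equation}
By \eqref{kernel}, the function $\chi=\int k_t\,d\mu(t)-f^\circ$ equals $B^2\int B(t)^2k_t\,d\mu(t)$, and it is orthogonal to $f^\circ$. Pairing with $h$ gives
\begin{equation}\label{deficit}
D=-\int h\,d\mu+\int\chi\,dE,\qquad C^{-1}\e B^2\le\chi\le C\e B^2\ \text{ on }I,
\end{equation}
with $C$ independent of $\e$.

The next lemma adapts the usual comparison of energies in potential theory to finitely many constraints.

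\begin{lemma}\label{grid}
There are a finite set $\Sigma_0\subset I$ containing $0,x_1,\dots,x_m$ and a constant $C$, both depending only on $m$, with the following properties.
\begin{itemize}
\item[\rm(1)] Every nonzero $g\in V$ is strictly positive at some point of $\Sigma_0$.
\item[\rm(2)] If $0\le\delta\le1$, $D\ge0$ and $h\le\delta$ on $\Sigma_0$, then for all $n\ge0$ and $z\in L^2(N)_+$,
\[
\pm h_n\le C3^{-n}(D+\delta),\qquad\|h\|_z^2\le\tfrac32\ip D1_z+4\delta\|z\|^2.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\mu$ as in \eqref{quadrature}, with $\nu$ the normalized Lebesgue measure. For $g\in V$ we have $\int g\,d\mu=(g|f^\circ)=0$. So a nonzero $g\in V$ is strictly positive somewhere on $I$. By compactness of the unit sphere of $V$, (1) holds if $\Sigma_0$ is fine enough.

For (2), let $E$ first be scalar. Put $\|g\|_*=\max\{|g(t)|;\ t\in\C,\ |t|\le3\}$ and $s=\max_Ih^+$. By \eqref{deficit},
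\[
\int|h|\,d\mu+\int\chi\,dE\le D+2\mu(I)s.
\]
By \eqref{kernel},
\begin{equation}\label{tail}
\|h-\pi h\|_*\le C\int B^2\,dE.
\end{equation}
Since $\int|\cdot|\,d\mu$ is a norm on the finite-dimensional space $\mathcal K$, we obtain $\|h\|_*\le C(D+s)$, with $C$ independent of $\Sigma_0$. This bounds $h'$ on $I$. If $\Sigma_0$ is fine enough, then $s\le\delta+\frac15(D+s)$. Hence
\[
h\le\tfrac14D+2\delta\ \text{ on }I,\qquad\pm h_n\le C3^{-n}(D+\delta).
\]
Composing with normal states extends these inequalities to $N$-valued $E$. Moreover $E(I)=f(0)\le f^\circ(0)+\delta\le2$. Using Riemann sums and (P1), we conclude that
\[
\|h\|_z^2=\int\ip{h(x)}{dE(x)}_z+\ip D1_z\le\ip{\tfrac14D+2\delta}{2}_z+\ip D1_z.\qedhere
\]
\end{proof}

\subsection{A Rigid Polygon}
\begin{proposition}\label{rigid}
For each $m\ge2$ there are a polygon $K_m$ in the $(X,Y)$-plane and an $M_m(\C)$-point $((X_0,Y_0),u)$ of the test $(K_m,X^2-Y)$, of value zero, with the following properties.
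\begin{itemize}
\item[\rm(1)] $u$ is diagonal with distinct positive entries, $\Tr u^2=1$, and $uX_0u=\xi\xi^*$ for a vector $\xi\in\R^m$ with strictly positive entries.
\item[\rm(2)] For any $N$, every $N$-point $((X,Y),z)$ has value at most zero. If the value is zero and $z$ is faithful, then $N=M_m(\C)\otimes N_1$, $X=X_0\otimes1$ and $z=u\otimes z_1$, with $z_1\in L^2(N_1)_+$ a faithful unit vector.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\gamma=f^\circ|_{\Sigma_0}$ and
\[
K_m=\Bigl\{(X,Y);\ Y>0,\ \Bigl(\frac{1-Y}{1+Y},\frac{2X}{1+Y}\Bigr)\in\Omega_\gamma\Bigr\}.
\]
Given an $N$-point with $z$ faithful, put $y=z^{1/2}Xz^{1/2}$, $v=z^{1/2}Yz^{1/2}$ and $\zeta=\frac12(z+v)$. By (P2),
\[
\tfrac12(z-v)=\zeta^{1/2}S\zeta^{1/2},\qquad y=\zeta^{1/2}A\zeta^{1/2},
\]
where $S,A$ satisfy the inequalities of $\Omega_\gamma$. This change of variables is reversible. The value of the point is
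\[
\|y\|^2-\ip zv=\|A\|_\zeta^2-\bigl(\|\zeta\|^2-\|S\|_\zeta^2\bigr).
\]
Put $b=A^{1/2}$ and $z_1=b\zeta b$, so that $\|z_1\|=\|A\|_\zeta$. The measure $E$ of Lemma \ref{dictionary}(1) has $D\ge0$, because $x_1,\dots,x_m\in\Sigma_0$. That lemma, \eqref{expand} and Lemma \ref{grid} with $\delta=0$ give
\[
\|z_1\|^4\le\bigl(\|\zeta\|^2-\|S\|_\zeta^2\bigr)\bigl(\|z_1\|^2-\tfrac12\ip D1_{z_1}\bigr).
\]
So the value is at most zero.

Suppose that it is zero. Then $\ip D1_{z_1}=0$ and equality holds in Lemma \ref{dictionary}(1). Pairing with $\zeta$ determines the constant of proportionality, and we get $\zeta-S\zeta S=bz_1b$. As $\zeta$ is faithful, $z_1$ and $b$ have the same support $e$. Thus $eDe=0$, and $ehe=0$ by Lemma \ref{grid}. Hence $E=\theta\sum_{j=1}^m\delta_{x_j}e$. The elements $w_j=\theta^{-1/2}1_{\{x_j\}}(S)b$ therefore satisfy $w_i^*w_j=\delta_{ij}e$ and $b=\theta^{1/2}\sum_jw_j$. Consequently
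\[
\zeta=\sum_nS^nbz_1bS^n=\sum_{i,j}\frac{\theta}{1-x_ix_j}w_iz_1w_j^*.
\]
Faithfulness gives $\sum_jw_jw_j^*=1$. With respect to the matrix units $w_iw_j^*$, we have $\zeta=\zeta_0\otimes z_1$, $S=S_0\otimes1$ and $A=A_0\otimes1$, where
\[
\zeta_0=\Bigl(\frac\theta{1-x_ix_j}\Bigr)_{i,j},\qquad S_0={\rm diag}(x_j),\qquad A_0=(\theta)_{i,j}.
\]

Conversely, $S_0,A_0$ satisfy the inequalities of $\Omega_\gamma$, and $\zeta_0$ is positive definite. Since $\|f^\circ\|=1$, we have $\zeta_0-S_0\zeta_0S_0=A_0=A_0\zeta_0A_0$. Thus the real matrices
\[
u=\zeta_0^{1/2}(1+S_0)\zeta_0^{1/2},\qquad v_0=\zeta_0^{1/2}(1-S_0)\zeta_0^{1/2},\qquad y_0=\zeta_0^{1/2}A_0\zeta_0^{1/2}
\]
satisfy $uv_0+v_0u=2y_0^2$. Put $X_0=u^{-1/2}y_0u^{-1/2}$ and $Y_0=u^{-1/2}v_0u^{-1/2}$. After normalizing $u$ and $z_1$, we obtain a point of value zero, and (2) holds.

Since $u$ and $v_0$ are positive definite, the identity $uv_0+v_0u=2y_0^2$ shows that $y_0$ annihilates no eigenvector of $u$. As $y_0$ has rank one, the eigenvalues of $u$ are simple. Diagonalizing $u$ and choosing the signs of its eigenvectors gives (1).
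\end{proof}

\subsection{Perturbations of the Polygon}
A {\it Hardy test} of order $m$ is a test on $V$ of the form
\[
K=\{g\in V;\ g(t)\le\gamma_t\ \ (t\in\Sigma)\},\qquad q(g)=\|g\|_{H^2}^2+\text{affine},
\]
where $\Sigma$ is finite, $\Sigma_0\subset\Sigma\subset[-2,2]$ and $\gamma_t\in\R$. Such a set $K$ is bounded by Lemma \ref{grid}(1).

\begin{proposition}\label{blowup}
If a Hardy test of order $m$ is separating, then $(\Omega,x^2+y^2)$ is separating for some polygon $\Omega$ with at most $|\Sigma|+m+4$ sides.
\end{proposition}
\begin{proof}
After translating $K$ and subtracting a constant, we may assume that $q(g)=\|g\|^2_{H^2}$. Take $\mu$ as in \eqref{quadrature} with $\nu=\delta_{x_0}$, and let
\[
V_\e=\{g\in\mathcal K;\ g=0\text{ on }\supp\mu\}.
\]
This space is obtained from $V$ by replacing the zeros $x_1,\dots,x_m$ of $\beta$ by $t_1,\dots,t_m$. Let $K_\e\subset V_\e$ be defined by $g(t)\le\gamma_t$ $(t\in\Sigma)$. By Lemma \ref{perturb}, after slightly increasing the $\gamma_t$, there are $v,\eta>0$ and, for all small $\e$, an $M_k(M)$-point $(a,z)$ of $K_\e$ such that
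\begin{equation}\label{gap}
\val_\CC(K_\e,q)\le v,\qquad\|a\|_z^2\ge v+3\eta,\qquad a(t)\le\gamma_t-\eta\quad(t\in\Sigma).
\end{equation}
Here $a$ is bounded uniformly in $\e$. For small $\delta>0$, consider the conditions
\begin{equation}\label{constraints}
h(t)\le0\quad(t\in\supp\mu),\qquad h(t)\le\delta\gamma_t\quad(t\in\Sigma).
\end{equation}
Since $f^\circ>0$ on $[-2,2]$, they say that $E$ is $\gamma$-admissible for a positive function $\gamma$ on $\Sigma\cup\supp\mu$. Put $c=1+(v+\eta)\delta^2$.

\medskip\noindent
{\bf Claim 1.} One can fix $\e$ so that, for all small $\delta$, some finitely supported measure over $M_k(M)$ satisfies \eqref{constraints} and $\|f\|_z^2>c$.

Write $a=\sum_j(c_jk_{x_j}+d_j\partial k_{x_j})$. Choose $\Lambda$, independent of $\e$, with $\|d_j\|\le\Lambda\theta/2$. Let $g=\frac12\theta\Lambda^2\sum_j\partial^2k_{x_j}$. Since $m+1\le2m$, there is a scalar function $\tilde g=\sum_j(c_j'k_{x_j}+d_j'\partial k_{x_j})$ with $g+\tilde g=-\e$ on $\supp\mu$. Let $E$ have the masses
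\[
\tfrac12\bigl(\theta+\delta c_j+\delta^2c_j'\pm\Lambda^{-1}(d_j+\delta d_j')\bigr)\quad\text{at}\quad x_j\pm\Lambda\delta\qquad(1\le j\le m).
\]
They are positive for small $\delta$. By Taylor's formula,
\[
h=\delta a+\delta^2(g+\tilde g)+O(\delta^3)
\]
uniformly on $|t|\le3$. Hence \eqref{constraints} holds for small $\delta$. By \eqref{deficit}, $D\le C\e\delta^2+O(\delta^3)$, with $C$ independent of $\e$. Fix $\e$ so small that $2C\e\le\eta$. Then \eqref{expand} and \eqref{gap} give $\|f\|_z^2\ge1+(v+2\eta)\delta^2+O(\delta^3)$, which proves the claim.

\medskip
From now on $E$ is an arbitrary $N$-valued measure satisfying \eqref{constraints}. Constants may depend on the data already fixed, including $\e$, but not on $N$, $E$, $\delta$ or $n$. Let $\pi_\e$ be the projection of $H^2$ onto $V_\e$, and put $r=h-\pi_\e h$.

\medskip\noindent
{\bf Claim 2.} We have $0\le D\le1$, and for all $n\ge0$,
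\[
\pm h_n\le C3^{-n}(D+\delta),\qquad\pm r_n\le C3^{-n}D,\qquad h_n^2\le C9^{-n}D.
\]

By \eqref{deficit} and \eqref{constraints},
\begin{equation}\label{slack}
0\le-h(t)\le CD\quad(t\in\supp\mu),\qquad0\le\int B^2\,dE\le CD.
\end{equation}
In particular $D\ge0$, and the first inequality follows from Lemma \ref{grid}, applied with a constant multiple of $\delta$.

For the second we may assume that $E$ is scalar. By \eqref{tail} and \eqref{slack}, both $\|h-\pi h\|_*$ and the values of $|\pi h|$ on $\supp\mu$ are at most $CD$. Evaluation on $\supp\mu$ is injective on $\mathcal K\ominus V_\e$. Hence $\|r\|_*\le CD$.

For the third, choose $\alpha_j$ so that $\psi(x)=(3x)^n-\sum_{j=1}^m\alpha_jk_{t_j}(x)$ vanishes at $x_1,\dots,x_m$. This is possible because the Cauchy matrix $(k_{t_j}(x_i))$ is invertible. The functions $(3x)^n$ are uniformly bounded in $C^1(I)$, so $|\alpha_j|\le C$ and $|\psi|\le C|B|$ on $I$. Now
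\[
3^nh_n=\sum_j\alpha_jh(t_j)+\int\psi\,dE.
\]
Since $0\le-h(t_j)\le f^\circ(t_j)$, \eqref{slack} gives $h(t_j)^2\le CD$. Since $E(I)\le2$, Kadison's inequality gives $(\int\psi\,dE)^2\le2\int\psi^2\,dE\le CD$. The claim follows from operator convexity of the square.

\medskip\noindent
{\bf Claim 3.} If $\delta$ is small enough, then $\|f\|_z^2\le c$ for all $N\in\CC$, all such $E$, and all unit vectors $z\in L^2(N)_+$.

We split off the part of the algebra on which $D$ is large. Put
\[
\Delta=\ip D1_z,\quad G=(D+\delta)^{1/2},\quad p=1_{[0,\sqrt\delta]}(D),\quad z_0=pzp,\quad z_1=p^\perp zp^\perp.
\]
Then $G^2p\le2\sqrt\delta$ and $G^2p^\perp\le2D$. Since $z_0^2\le pz^2p$ and $z_1^2\le p^\perp z^2p^\perp$, we have
\begin{equation}\label{small}
\ip D1_{z_i}\le\Delta\quad(i=0,1),\qquad\|D\|_{z_0}^2\le\sqrt\delta\,\Delta,\qquad\|zp^\perp\|^2\le\Delta/\sqrt\delta.
\end{equation}
By Claim 2, $h_n=Gb_nG$ with $\|b_n\|\le C3^{-n}$. Thus $\|h_n\|_z=\|b_n\|_{GzG}$. By (P1),
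\begin{align*}
\|GzG\|^2&=\|D+\delta\|_z^2\le2(\Delta+\delta^2),\\
\|pGzGp^\perp\|^2&=\ip{G^2p}{G^2p^\perp}_z\le4\sqrt\delta\,\Delta.
\end{align*}
So replacing $z$ by $z_0+z_1$ changes $\|h\|_z^2$ by at most $C\delta^{1/4}(\Delta+\delta^2)$.

Next, $\|z_0h_n\|^2\le C9^{-n}\Delta$ by the third inequality of Claim 2. Also
\[
\|z_1h_np\|\le\|z_1G\|\,\|b_n\|\,\|Gp\|\le C3^{-n}\Delta^{1/2}\delta^{1/4}.
\]
Hence $\sum_n\tr(z_0h_nz_1h_n)\le C\delta^{1/4}\Delta$. Finally, Lemma \ref{grid} and \eqref{small} give $\|h\|_{z_1}^2\le(\frac32+C\sqrt\delta)\Delta$. Inserting these estimates in \eqref{expand}, we obtain
\begin{equation}\label{split}
\|f\|_z^2-1\le\|h\|_{z_0}^2-\tfrac12\Delta+C\delta^{1/4}(\Delta+\delta^2).
\end{equation}

Suppose that Claim 3 fails along a sequence $\delta\to0$. By Claim 2 and \eqref{small},
\[
\|h\|_{z_0}^2\le C\|D+\delta\|_{z_0}^2\le C(\sqrt\delta\,\Delta+\delta^2).
\]
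The left side of \eqref{split} is positive, so $\Delta=O(\delta^2)$. It follows from \eqref{small} that $\|z_0\|\to1$ and $\|D\|_{z_0}=o(\delta)$. Put $a_\delta=\delta^{-1}\pi_\e h\in V_\e\otimes N_{\rm sa}$. The estimate on $r$ gives
\[
a_\delta(t)\le\gamma_t+CD/\delta\quad(t\in\Sigma),\qquad\|a_\delta\|_{z_0}=\delta^{-1}\|h\|_{z_0}+o(1)=O(1).
\]
Lemma \ref{compact} therefore applies to the maps $\ell\mapsto z_0^{1/2}\ell(a_\delta)z_0^{1/2}$. By \eqref{split}, it yields a $\CC$-point of $K_\e$ of value at least $v+\eta$. This contradicts \eqref{gap}.

\medskip
Fix a small $\delta$. Claims 1 and 3 and Lemma \ref{dictionary} give
\[
\val_\CC(\Omega_\gamma,cs^2+y^2)\le c<\val_M(\Omega_\gamma,cs^2+y^2).
\]
The substitution $x=\sqrt c\,s$ finishes the proof.
\end{proof}

\section{Reduction of Convex Tests to Polygons}
Call a test {\it strictly convex} if the quadratic part of $q$ is positive definite. The aim of this section is the following result.

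\begin{theorem}\label{reduction}
For every $r$ there is $n(r)$, independent of $M$ and $M_0$, with the following property. If some strictly convex test of size at most $r$ is separating, then $(\Omega,x^2+y^2)$ is separating for a polygon $\Omega$ with at most $n(r)$ sides.
\end{theorem}

We pass through tests whose inequalities are arranged on trees.

\begin{definition}
Consider a finite rooted tree with at least two leaves, in which every inner vertex $\sigma$ has two children $\sigma0$ and $\sigma1$. Attach a real variable to each leaf, and let $F_\sigma$ be the sum of the variables at or below $\sigma$. A {\it tree system} is a finite list of inequalities of the form
\[
\alpha F_{\sigma0}+\alpha'F_{\sigma1}\le\gamma\qquad(\alpha,\alpha',\gamma\in\R)
\]
which defines a nonempty compact polytope. Its {\it output} is the sum of all the variables. A {\it tree test with parameter $\kappa$} is the product of two tree systems, with outputs $X$ and $R$, together with a polynomial
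\[
q=X^2+2\kappa XR+R^2+\text{affine}.
\]
The affine term may involve all the variables.
\end{definition}

\begin{lemma}\label{totrees}
Suppose that a strictly convex test of size at most $r$ is separating. Then for every sufficiently small $\kappa>0$ there is a separating tree test with parameter $\kappa$. The two trees and their numbers of inequalities do not depend on $\kappa$, and the size is bounded in terms of $r$.
\end{lemma}
\begin{proof}
Let $(K,q)$ be the given test on $U$, and put $m=\dim U+2$. Take $K_m$, $u$ and $\xi$ from Proposition \ref{rigid}. The first tree has two leaves, with variables $Y$ and $X-Y$, and carries the inequalities of $K_m$. Put $q_1=X^2-Y$. We will use this tree to make certain constant matrices available in the second one.

For real $s$ with $s+u^2$ invertible, let $\psi_s=(s+u^2)^{-1}\xi$ and $c(s)=\ip{\psi_s}\xi$. Let $P_s$ be the projection onto the line through $\psi_s$. Let $\mathcal L$ be the real span of $\{P_s;\ s>0\}$, and fix a basis $P_{s_1},\dots,P_{s_l}$ of $\mathcal L$ with $s_i>0$.

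\medskip\noindent
{\bf Claim 1.} $\mathcal L$ contains $\xi\xi^*$, all real diagonal matrices, and the projections $e_j=\eta_j\eta_j^*$ for some linearly independent unit vectors $\eta_1,\dots,\eta_{m-1}\in\R^m$ orthogonal to $\xi$.

The function $\phi(s)=\det(s+u^2)\psi_s$ is a polynomial. Hence all coefficients of $\phi(s)\phi(s)^*$, and its values at all real $s$, belong to $\mathcal L$. The leading coefficient is $\xi\xi^*$. The value at $s=-u_{ii}^2$ is a nonzero multiple of the $i$th diagonal matrix unit. Finally, $c(s)=\sum_i\xi_i^2/(s+u_{ii}^2)$ has a zero between any two consecutive poles. The corresponding $m-1$ vectors $\psi_s$ are orthogonal to $\xi$, and they are independent by the Cauchy determinant formula. This proves the claim.

\medskip
The second tree will have two kinds of leaves. There are $m-1$ {\it free leaves} $W_j$, with $-1\le W_j\le0$. Each remaining leaf $A$ is a {\it constant leaf}. It comes with numbers $\alpha\ge0$ and $s>0$, is subject to $0\le A\le\alpha$, and has the {\it intended value} $\alpha P_s$. Put
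\[
q_2=\sum_jXW_j+\sum_A\bigl(XA-c(s)A-\alpha sc(s)\bigr)=XR+\text{affine}.
\]

\medskip\noindent
{\bf Claim 2.} At a point with $z$ faithful and $q_1=0$, we have $q_2\le0$. In the decomposition $N=M_m(\C)\otimes N_1$ of Proposition \ref{rigid}, equality holds if and only if each constant leaf equals $\alpha P_s\otimes1$ and $W_j(\xi\xi^*\otimes1)=0$ for all $j$.

The value of $XW_j$ is $\tr((\xi\xi^*\otimes z_1^2)W_j)\le0$. The value of $XA-c(s)A$ is $\tr((Z_s\otimes z_1^2)A)$, where $Z_s=\xi\xi^*-c(s)u^2$. We have $Z_s\psi_s=sc(s)\psi_s$ with $sc(s)>0$. All other eigenvalues of $Z_s$ are strictly negative, because its quadratic form is negative definite on $\xi^\perp$. So this value is at most $\alpha sc(s)$. The equality cases follow from the faithfulness of $z_1$.

\medskip
We can now impose matrix inequalities. Suppose that a tree with output $F$ has been built, and let $C\in\mathcal L$. Write $C=C'-C''$, where $C'$ and $C''$ are nonnegative combinations of the $P_{s_i}$. Build two trees of $l$ constant leaves each, whose outputs $F'$ and $F''$ have intended values $C'$ and $C''$. Join $F$ and $F''$ under a new vertex, join that vertex and $F'$ under a new root, and impose $F+F''\le F'$ there. When the constant leaves have their intended values, this says $F\le C\otimes1$. The reverse inequality is obtained in the same way. The output changes only by a known element of $\mathcal L\otimes1$, so the operation can be repeated.

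Use it first to impose $W_j\ge-e_j\otimes1$ for each $j$. Together with $W_j\le0$, this means
\[
W_j=e_j\otimes y_j,\qquad y_j\in N_1,\quad-1\le y_j\le0.
\]
These $W_j$ satisfy the condition in Claim 2. Join the resulting $m-1$ trees. Up to a known constant, the output is
\[
\Theta(y):=\sum_je_j\otimes y_j.
\]
We may thus impose on $\Theta(y)$ any finite list of upper and lower bounds from $\mathcal L$. It remains to encode $(K,q)$ by such bounds.

On $\R^{m-1}$, the form $Q(y)=\Tr(u\Theta(y)u\Theta(y))$ is positive definite. For $\psi\in\R^m$ with strictly positive entries, put
\[
\lambda_\psi(y)=\ip{\Theta(y)\psi}\psi=\sum_j\ip{\eta_j}\psi^2y_j.
\]
Since the $\eta_j$ are independent, the set of these functionals has an interior point $\lambda_0\ne0$. Identify $U$ affinely with a hyperplane on which $\lambda_0$ is constant. By composing an isometry with a dilation and a translation, we can arrange that $K\subset(-1,0)^{m-1}$ and that the quadratic part of $q$ is a positive multiple of the restriction of $Q$. So we may take $q=Q+\text{affine}$ on $\R^{m-1}$.

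On the hyperplane, an upper bound for a functional $\lambda$ is equivalent to an upper bound for $\lambda_0+\e\lambda$. For small $\e>0$ the latter is some $\lambda_\psi$. Therefore $K$ is defined by at most $r+2$ inequalities $\pm\lambda_\psi\le\gamma$, with $\|\psi\|=1$. By Lemma \ref{perturb}, we may relax them so that a witness $(y^M,z^M)$ satisfies them with a positive margin. This witness still satisfies $-1\le y_j^M\le0$.

For each of these inequalities put
\[
C_\psi={\rm diag}\bigl(\ip\xi\psi\,\xi_i/\psi_i\bigr)-\xi\xi^*\in\mathcal L.
\]
By the Cauchy--Schwarz inequality, $C_\psi\ge0$ and its kernel is $\C\psi$. We complete the second tree by imposing, with the corresponding sign,
\[
\pm\Theta(y)\le(\gamma1+\Lambda C_\psi)\otimes1.
\]
Compression to $\psi$ shows that this implies $\pm\lambda_\psi(y)\le\gamma$. Conversely, $y^M$ satisfies it for large $\Lambda$, by the positive margin and a Schur complement. Fix such a $\Lambda$.

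At points with $z$ faithful and $q_1=q_2=0$, we now have $R=\Theta(y)+C\otimes1$ for a fixed $C\in\mathcal L$, and $(y,z_1)$ is an $N_1$-point of $K$. The value of $R^2$ is $Q(y,z_1)$ plus a fixed affine function of the numbers $\ip{y_j}1_{z_1}$. The value of $W_j$ is $\Tr(u^2e_j)\ip{y_j}1_{z_1}$. Hence there is a polynomial $q_3=R^2+\text{affine}$ whose value at these points is
\[
q(y,z_1)-\val_\CC(K,q).
\]
This is at most zero if $N\in\CC$, since $N_1$ is a corner of $N$. On the other hand, take $X_0\otimes1$, $Y_0\otimes1$, $W_j=e_j\otimes y_j^M$, the intended values at the constant leaves, and the vector $u\otimes z^M$. This is a point over a matrix algebra over $M$ with $q_1=q_2=0<q_3$.

By Lemma \ref{penalty}, $\Lambda_1q_1+\Lambda_2q_2+q_3$ gives a separating test for a fixed $\Lambda_2>0$ and all large $\Lambda_1$. Its quadratic part is $\Lambda_1X^2+\Lambda_2XR+R^2$. Rescaling the variables of the first tree gives the parameter $\kappa=\Lambda_2/(2\sqrt{\Lambda_1})$. Finally, $m\le r+2$, $l\le m^2$, and we imposed at most $m+r+1$ matrix inequalities. So the size is bounded in terms of $r$.
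\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By Proposition \ref{blowup}, it suffices to find a separating Hardy test whose order and size are bounded in terms of $r$. Consider the tree tests of Lemma \ref{totrees}. Let $n_+$ be the number of leaves plus the number of inequalities of the first tree, and define $n_-$ likewise for the second. We use the space $V$ of order $m=n_++n_-+1$. For $\frac12\le p\le1$, put
\[
g_\pm(t)=\beta(t)\frac{(t-p)^{n_+}(t+p)^{n_-}}{t\mp p}\in V.
\]
Since multiplication by $t$ is an isometry of $H^2$,
\[
(g_+|g_-)=(1-p^2)\bigl\|\beta\,(t-p)^{n_+-1}(t+p)^{n_--1}\bigr\|_{H^2}^2.
\]
So the cosine of the angle between $g_+$ and $g_-$ is positive for $p<1$ and tends to zero as $p\to1$. Fix $p<1$ for which this cosine is a parameter allowed by Lemma \ref{totrees}. After rescaling the two trees, we have a separating test with quadratic part $\|Xg_++Rg_-\|_{H^2}^2$.

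By Lemma \ref{perturb}, we may assume that its $i$th inequality, located at a vertex $\sigma$, reads
\[
c_i\Bigl(\frac{F_{\sigma0}}{s_i}+\frac{F_{\sigma1}}{s_i-1}\Bigr)\le\gamma_i,
\]
where $c_i\ne0$ and the numbers $s_i\in\R\setminus\{0,1\}$ are distinct. Regard $\sigma$ as a word $\sigma_1\cdots\sigma_k$ in $0$ and $1$, and put
\[
t_\sigma=\pm p+\sum_{j=1}^k\sigma_j\e^j,\qquad\tau_i=t_\sigma+s_i\e^{k+1},
\]
with the sign $+$ for the first tree and $-$ for the second. For small $\e>0$, the points $\tau_i$ and the points $t_\sigma$ belonging to leaves are all distinct, and they lie in $(-2,2)\setminus I$. Let $\Pi$ be the monic polynomial with these $n_++n_-$ zeros. To the leaf variables of both trees we associate
\[
L(t)=\sum_{\sigma\text{ a leaf}}\frac{F_\sigma}{t-t_\sigma},\qquad g=\beta\,\Pi L.
\]
By partial fractions, this is a linear isomorphism onto
\[
V'=\{g\in V;\ g(\tau_i)=0\text{ for all }i\}.
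\]
As $\e\to0$,
\[
g\to Xg_++Rg_-,\qquad\e^{k+1}L(\tau_i)\to\frac{F_{\sigma0}}{s_i}+\frac{F_{\sigma1}}{s_i-1}.
\]
For the second limit, note that the leaves not below $\sigma$ are at distance at least $\frac12\e^k$ from $\tau_i$.

Fix a small $\e$. The functional $L(\tau_i)$ is a nonzero multiple of $g'(\tau_i)$. So Lemma \ref{perturb} gives a separating test on $V'$ with quadratic part $\|g\|_{H^2}^2$, in which each inequality is an upper bound for $g'(\tau_i)$ or for $-g'(\tau_i)$. On $V'$ we have
\[
\pm g'(\tau_i)=\lim_{\eta\downarrow0}\eta^{-1}g(\tau_i\pm\eta).
\]
Another application of Lemma \ref{perturb} gives a separating test $(K',q')$ on $V'$, with the same quadratic part, whose inequalities all have the form $g(t)\le\gamma_t$ with $t\in[-2,2]$. Add such inequalities for $t\in\Sigma_0$, with bounds so large that $K'$ is unchanged.

Finally, replace $V'$ by $V$, extend the affine part of $q'$, and add the inequalities $g(\tau_i)\le0$. The resulting polytope is compact by Lemma \ref{grid}(1). The affine function $\sum_ig(\tau_i)$ has value at most zero at each of its points. If the value is zero and the vector is faithful, then the point is a point of $K'$. Lemma \ref{penalty}, applied to
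\[
q_1=0,\qquad q_2=\sum_ig(\tau_i),\qquad q_3=q'-\val_\CC(K',q'),
\]
yields a separating Hardy test of order $m$ with $|\Sigma|\le|\Sigma_0|+2m$.
\end{proof}

\section{Characterizations of QWEP in Dimension Three}
We first supply the strictly convex test required by Theorem \ref{reduction}. For $M_0=\C$, a reduction to bounded size, with much better constants, is due to Gao, Yu and Zhi \cite[Theorem 4.1]{GYZ}. We give a direct argument which works for every $M_0$. Enforcing algebraic relations by second moments is an idea going back to \cite{Kirchberg}. See also \cite{FMS} for the encoding of unbounded data in correlations of fixed size.

\begin{proposition}\label{bounded}
There is an absolute constant $r_0$ with the following property. If $M$ has a normal faithful tracial state $\tau$ and $M\notin\CC$, then some strictly convex test of size at most $r_0$ is separating.
\end{proposition}
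\begin{proof}
Nonnegative combinations of projections are dense in $L^2(M)_+$. So there are projections $p_1,\dots,p_m\in M$ whose Gram matrix is not in $\G_m(M_0)$. By separation, there is a real matrix $(c_{ij})$ with
\begin{equation}\label{separation}
\sum c_{ij}\tau(p_ip_j)>0,\qquad\sum c_{ij}G_{ij}\le0\quad(G\in\G_m(M_0)).
\end{equation}
We may take the $c_{ij}$ to be integers: subtract a small multiple of the identity, approximate by rationals, and clear denominators. Choose an even $n\ge4$, a surjection $\iota\colon\mathbb Z_n\to\{1,\dots,m\}$, and a function $w\colon\mathbb Z_n^2\to\{0,\pm1\}$ whose sum over $\iota^{-1}(i)\times\iota^{-1}(j)$ is $c_{ij}$.

We work in $\mathbb B(\ell^2(\mathbb Z_n^2))\otimes M$. Let $a$ and $b$ be the diagonal projections whose entries at $(i,j)$ are $p_{\iota(i)}$ and $p_{\iota(j)}$. For $\alpha=0,1$, let $s_\alpha$ be the permutation which exchanges the first coordinates $i$ and $i+1$ for all $i\equiv\alpha\pmod2$. Define $t_\alpha$ in the same way for the second coordinate.

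List $\{0,\dots,n-1\}^2$ as a path $v_1=(0,0),v_2,\dots,v_{n^2}$ of nearest neighbours in $\mathbb Z^2$. Then $v_{l+1}=g_lv_l$ with $g_l\in\{s_0,s_1,t_0,t_1\}$, and we put $g_{n^2}=1$. Give $v_l=(i,j)$ a colour $c(v_l)\in\{1,\dots,30\}$ which records $g_l$, $w(v_l)$, and whether $\iota(i)=\iota(j)$. Let $e_c$ be the projection onto the sites of colour $c$, and let $e_*$ be the projection onto $v_1$. Let $x$ be the scalar diagonal matrix with entries
\[
x(v_l)=\sum_{k=l}^{n^2}100^{l-k}c(v_k).
\]
These entries are distinct. The following relations hold.
\begin{itemize}
\item[(R1)] The $s_\alpha,t_\alpha$ are symmetries, and $a,b,e_*,e_c$ are projections with $\sum_ce_c=1$. Each $s_\alpha$ commutes with $t_0,t_1,b$. Each $t_\alpha$ commutes with $a$. The element $x$ commutes with $a,b,e_c$.
\item[(R2)] $ce_c\le xe_c\le(c+\frac12)e_c$ and $xe_*=x(v_1)e_*$.
\item[(R3)] $gxg\,e_c=100(x-c)e_c$ if $c$ records the move $g\ne1$, and $ae_c=be_c$ if $c$ records that $\iota(i)=\iota(j)$.
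\end{itemize}

\noindent
{\bf Claim.} There is a set $\mathcal A\ni1$ of positive elements, of cardinality bounded by an absolute constant, with the following property. Let $\Phi\colon{\rm span}_\R\,\mathcal A\to N_{\rm sa}$ be unital and linear. Suppose that $\Phi$ is positive on $\mathcal A$ and maps the projections in $\mathcal A$ to projections. Then the images of the elements above satisfy (R1)--(R3), and $\Phi(ae_c)=\Phi(a)\Phi(e_c)$.

We include the projections and positive elements occurring in the relations, and represent each symmetry by its spectral projections. A linear inequality is preserved once the difference of its sides is included. Suppose that $y\ge0$ commutes with a projection $p$. Including $yp$, $yp^\perp$ and the inequalities $yp\le\|y\|p$ and $yp^\perp\le\|y\|p^\perp$ forces
\[
\Phi(yp)=\Phi(y)\Phi(p)=\Phi(p)\Phi(y).
\]
This handles all the required commutations and products, except for the identity $\Phi(gxg)=\Phi(g)\Phi(x)\Phi(g)$.

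For that identity, let $e$ be the projection onto the sites with $i+j$ of a fixed parity. Each move $g\ne1$ anticommutes with $2e-1$. Including the symmetry $(g+2e-1)/\sqrt2$ therefore forces $\Phi(g)\Phi(e)\Phi(g)=1-\Phi(e)$. The element $y=xe+gxeg$ commutes with $g$ and $e$. Enforcing this as above gives
\[
\Phi(g)\Phi(xe)\Phi(g)=\Phi(y)(1-\Phi(e))=\Phi(gxeg).
\]
Adding over the two parities proves the claim.

\medskip
Let $K$ be the polytope of unital linear functionals $\Phi$ on ${\rm span}_\R\,\mathcal A$ with $0\le\Phi(y)\le\|y\|$ for $y\in\mathcal A$. Its $N$-points are pairs $(\Phi,z)$ with $\Phi$ taking values in $N_{\rm sa}$. Define
\[
q_1=-\sum_p\ip{\Phi(p)}{1-\Phi(p)}_z,\qquad q_2=\ip{\Phi(e_*)}1_z-n^{-2},
\]
\[
q_3=\sum_cw(c)\ip{\Phi(ae_c)}{\Phi(b)}_z,
\]
where $p$ runs over the projections in $\mathcal A$ and $w(c)$ is the weight recorded by $c$. The identity map, with the trace vector, has $q_1=q_2=0<q_3$ by \eqref{separation}.

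Consider a $\CC$-point with $z$ faithful. By (P1), $q_1\le0$. Suppose that $q_1=0$. Then $\Phi(p)z(1-\Phi(p))=0$. Taking adjoints shows that $\Phi(p)$ commutes with $z$, and faithfulness shows that it is a projection. So the Claim applies. Put
\[
u_1=1,\qquad u_{l+1}=\Phi(g_l)u_l,\qquad f_l=u_l\Phi(e_*)u_l^*.
\]
We show by induction that $\Phi(x)f_l=x(v_l)f_l$. The case $l=1$ is in (R2). By (R1) and (R2), $\Phi(e_c)$ is the spectral projection of $\Phi(x)$ for $[c,c+\frac12]$. So the assertion for $l$ gives $f_l\le\Phi(e_{c(v_l)})$, and (R3) gives the assertion for $l+1$.

The $f_l$ are therefore pairwise orthogonal. Since the $u_l$ commute with $z$, this gives $q_2\le0$. Suppose that $q_2=0$. Then $\sum_lf_l=1$. So the $f_l$ are spectral projections of $\Phi(x)$, and they commute with $\Phi(a)$ and $\Phi(b)$. If $v_l=(i,j)$, then (R1) gives $u_l=U_iV_j=V_jU_i$, where
\[
U_i=\Phi(s_{i-1})\cdots\Phi(s_0),\qquad V_j=\Phi(t_{j-1})\cdots\Phi(t_0),
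\]
with indices modulo $2$. Hence the projection $u_l^*\Phi(a)u_lf_1$ depends only on $i$, and $u_l^*\Phi(b)u_lf_1$ depends only on $j$. By (R3), they agree when $\iota(i)=\iota(j)$. They can thus be written as $p'_{\iota(i)}$ and $p'_{\iota(j)}$, and \eqref{separation} gives
\[
q_3=\sum_{i,j=1}^mc_{ij}\ip{p_i'}{p_j'}_z\le0.
\]

By Lemma \ref{penalty}, $(K,\Lambda_1q_1+\Lambda_2q_2+q_3)$ is separating for suitable $\Lambda_2$ and all large $\Lambda_1$. Its quadratic part is positive semidefinite for large $\Lambda_1$, because $ae_c$ and $b$ are projections in $\mathcal A$. Adding a small positive definite form makes the test strictly convex. Its size is at most $2|\mathcal A|$.
\end{proof}

The passage to finite algebras uses Haagerup's reduction theorem, as in \cite[\S4]{AHW}.

\begin{lemma}\label{finite}
Let $M$ be $\sigma$-finite, with $M\notin\CC$. There is a von Neumann algebra $M_1\notin\CC$ with a normal faithful tracial state such that $\G_n(M_1)\subset\G_n(M)$ for all $n$.
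\end{lemma}
\begin{proof}
Let $\varphi$ be a normal faithful state, let $G=\mathbb Z[\frac12]$ with the discrete topology, and let $\widehat M=M\rtimes_{\sigma^\varphi}G$, with dual state $\widehat\varphi$. By \cite[Theorem 2.1]{HJX}, $\widehat M$ is generated by an increasing sequence of finite von Neumann subalgebras, each the range of a $\widehat\varphi$-preserving normal faithful conditional expectation. These expectations converge pointwise strongly to the identity, so the union of the natural cones of the subalgebras is dense in $\mathcal P^\natural_{\widehat M}$. By (P3), $\widehat M\notin\CC$. Hence one of the finite subalgebras is not in $\CC$. It remains to show that $\G_n(\widehat M)\subset\G_n(M)$.

For finite $F\subset G$, let $\Phi_F\colon\widehat M\to M\otimes\mathbb B(\ell^2(F))$ be the compression in the regular representation. If $x$ has Fourier coefficients $x_g$, then $\Phi_F(x)=(\sigma^\varphi_{-s}(x_{s-t}))_{s,t\in F}$. Let $z$, $\widehat z$ and $z_F$ be the positive vectors representing $\varphi$, $\widehat\varphi$ and $\varphi\otimes\tr_{|F|}$. For self-adjoint $x,y\in\widehat M$,
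\[
\ip{\Phi_F(x)}{\Phi_F(y)}_{z_F}=\sum_{g\in G}\frac{|F\cap(F+g)|}{|F|}\tr(zx_g^*zy_g).
\]
The group unitaries commute with $\widehat z$, so $\ip xy_{\widehat z}=\sum_g\tr(zx_g^*zy_g)$, with absolute convergence. Along a F\o lner sequence the first expression converges to the second. The maps $\Phi_F$ are completely positive, and $\widehat z^{1/2}\widehat M_+\widehat z^{1/2}$ is dense in the natural cone. The same argument applies to $M_k(\widehat M)$, which proves the inclusion.
\end{proof}

\begin{lemma}\label{lift}
Let $\Omega=\{\ell_1\ge0,\dots,\ell_r\ge0\}$ be a polygon, and let $(a,z)$ be an $N$-point of $(\Omega,x^2+y^2)$. If the Gram matrix of the vectors $z^{1/2}\ell_i(a)z^{1/2}$ belongs to $\G_r(N_0)$ for a von Neumann algebra $N_0$, then the value of $(a,z)$ is at most $w_{N_0}(\Omega)$.
\end{lemma}
\begin{proof}
Choose tuples in the cones $L^2(M_{k_\nu}(N_0))_+$ whose Gram matrices converge to the given one. They asymptotically satisfy every linear relation among the $\ell_i$. Choose a basis of the affine functions among the $\ell_i$, and let $\rho_\nu$ be the linear map sending it to the corresponding members of the $\nu$th tuple. Then
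\[
\ip{\rho_\nu(\ell)}{\rho_\nu(\ell')}\to\ip{\ell(a)}{\ell'(a)}_z,\qquad\eta_\nu:=\sum_i\rho_\nu(\ell_i)_-\to0.
\]
Let $o$ be an interior point of $\Omega$. For a large fixed $C$, the maps $\ell\mapsto\rho_\nu(\ell)+C\ell(o)\eta_\nu$ are positive on every $\ell_i$. They are therefore positive on every affine function which is nonnegative on $\Omega$. By (P2), after normalization they define $M_{k_\nu}(N_0)$-points whose values converge to the value of $(a,z)$. Now use \eqref{wval}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Put $n_0=n(r_0)$, with $n(\cdot)$ from Theorem \ref{reduction} and $r_0$ from Proposition \ref{bounded}. The implication (a)$\Rightarrow$(b) is immediate.

(b)$\Rightarrow$(c): Let $(a,z)$ be an $M_k(M)$-point of a polygon with at most $n_0$ sides. The vectors $z^{1/2}\ell_i(a)z^{1/2}$ lie in the natural cone and span a space of dimension at most three. Add zero vectors if necessary, and apply (b) and Lemma \ref{lift}.

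(c)$\Rightarrow$(a): Suppose that (a) fails. Then $M_k(M)\notin\CC$ for some $k$. By Lemma \ref{finite}, there is a tracial algebra $M_1\notin\CC$ with $\G_n(M_1)\subset\G_n(M)$ for all $n$. Proposition \ref{bounded} and Theorem \ref{reduction}, applied to $M_1$, give a polygon $\Omega$ with at most $n_0$ sides such that
\[
w_{M_1}(\Omega)>\val_\CC(\Omega,x^2+y^2)\ge w_{M_0}(\Omega).
\]
Lemma \ref{lift} gives $w_M(\Omega)\ge w_{M_1}(\Omega)$. So (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
QWEP passes to matrix algebras over $M$. By the equivalence of QWEP and $(*)$ in \cite[Theorem 1.1]{AHW}, $M$ has QWEP if and only if $\G_n(M)\subset\G_n(\C)$ for all $n$. Since always $w_M\ge w_\C$, the equivalence of (1)--(3) is Theorem \ref{compare} with $M_0=\C$. If $M$ is properly infinite or a McDuff factor, then $M_l(M)\cong M$ for every $l$.

Finally, finitely many vectors in a Euclidean plane with nonnegative inner products can be rotated into the positive quadrant. They are thus realized by diagonal positive matrices \cite{FW}. So (2) with dimension two holds for every $M$ and any number of vectors. By \cite{JNVWY,Kirchberg}, some II$_1$ factor with separable predual does not have QWEP. Hence three is optimal.
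\end{proof}

\begin{corollary}
There are vectors $v_1,\dots,v_{n_0}\in\R^3$ whose Gram matrix equals $(\tau(a_ia_j))_{i,j}$ for positive elements $a_i$ of a {\rm II}$_1$ factor, but is not in the closure of the completely positive semidefinite cone. The factor can be taken to be a matrix algebra over any prescribed {\rm II}$_1$ factor with separable predual which does not embed into $R^\omega$.
\end{corollary}
\begin{proof}
Let $M$ be such a factor. Theorem \ref{main} gives $\xi_1,\dots,\xi_{n_0}\in L^2(M_l(M),\tau)_+$ spanning a space of dimension at most three, with Gram matrix outside the closed set $\G_{n_0}(\C)$. Let $e_t$ be the spectral projection of $\sum_i\xi_i$ for $[0,t]$. The elements $e_t\xi_ie_t$ are bounded and positive, span a space of dimension at most three, and converge to $\xi_i$ in $L^2$. Take $a_i=e_t\xi_ie_t$ with $t$ large.
\end{proof}

\end{document}
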